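# Isospectral pairs of simply connected manifolds with different de Rham decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the spectrum of the Laplacian on functions does not tell whether a closed simply connected Riemannian manifold is a product. In dimension 8, and in every dimension at least 10, we construct an irreducible manifold isospectral to a Riemannian product. The product can have arbitrarily many factors. The smallest pair consists of a left invariant metric on $SU(3)$ and a product metric on $S^3\times(S^3\times S^2)$. The construction also gives simply connected isospectral manifolds of different homotopy types in every dimension at least 7. The tool, which resembles Szabó's reversal of a complex structure on part of a space, is a change of signs in the weights of the unitary group.

---

The study of inaudible geometry, that is, of the properties of a closed Riemannian manifold which its spectrum fails to determine, began in 1964 with Milnor's flat tori [M]. For almost thirty years only global properties were found to be inaudible. The members of each known pair, including those given by Sunada's method [Su], had a common Riemannian cover.

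Local properties entered the subject with the examples of Gordon [G1] and Szabó [Sz1], which grew into the torus action method. Schueth [Sch] carried this method to simply connected manifolds, and Gordon [G2] to spheres.

A second source of simply connected examples was found by Sutton [St1], who replaced Sunada's finite groups by connected ones. Following this line, An, Yu and Yu [AYY] embedded $U(2n+1)$ and $Sp(n)\times SO(2n+2)$ into $SU(4n+2)$ so that the two quotients are isospectral. These quotients are simply connected and not homotopy equivalent. The smallest have dimension 26, and we know of no such pair of lower dimension in the literature.

This paper is concerned with the following question.

*Can one hear whether a closed simply connected Riemannian manifold is a product?*

By de Rham's theorem, this asks whether one can hear the reducibility of the holonomy representation. The heat trace of a product is the product of the heat traces of its factors. The issue is whether the heat trace of an irreducible manifold can split in this way.

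On nilmanifolds the torus method can create a flat local factor. For instance, the cross product on $\mathbf R^3\oplus\mathbf R^3$ is spectrally equivalent to quaternionic multiplication on $\mathbf H$, extended by zero to $\mathbf H\oplus\mathbf R^2$ (cf. [GSz]). A closed simply connected manifold, however, has no flat factor. The homogeneous spaces of [St1] and [AYY] are normal quotients of simple groups and are therefore irreducible. We know of no earlier answer in the simply connected case. We prove that the answer is no.

## Constructing by the switching technique

The technique resembles an idea of Szabó [Sz2]. He reverses a distinguished complex structure on part of a space. The quadratic terms of the Laplacian do not notice the reversal, and the mixed terms which could notice it vanish by anticommutation. The spectra are then compared on the joint eigenspaces of the Laplacian and the associated rotation field. The isospectrality of geodesic spheres asserted in [Sz2] was disproved in [AS], and we use no theorem of [Sz2].

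We reverse the complex structure of $\mathbf C^{2n+1}$ on some of the coordinate lines. This changes the signs of the corresponding coordinates of a weight, and we call it a *switching*. Up to a constant, the eigenvalues of $U(2n+1)$ are the numbers $|x|^2$, where $x$ is a shifted highest weight. Switchings of $x$ preserve these numbers but change their multiplicities. When all switchings are added up, the mixed terms cancel and the multiplicities of a product remain. For $n=1$, the mean of
$$(x_1-x_2)^2(x_1-x_3)^2(x_2-x_3)^2$$
over the eight switchings is
$$x_1^2(x_2^2-x_3^2)^2+x_2^2(x_3^2-x_1^2)^2+x_3^2(x_1^2-x_2^2)^2. \tag{0.1}$$
The first polynomial gives the multiplicities of $U(3)$. Each term of (0.1) gives those of $Sp(1)\times SO(4)$.

The algebra behind this is the classical factorization of a determinant with an even weight. It is familiar in random matrix theory [R, F, EL]. Its Toeplitz form is the key step of [AYY], which is the closest earlier work. There the two groups serve as isotropy groups. Here they are the manifolds being compared, and the essential point is that the factorization survives the insertion of a torus element. One circle of that torus acts on the factor $SO(2n+2)$ alone. Dividing by it makes both sides simply connected and the unitary side irreducible, while the factor $Sp(n)$ stays split off.

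**Main Theorems 3.2 and 4.2.** *Let $n,k\ge1$ and $m\ge2$. There is a closed, simply connected, irreducible Riemannian manifold of dimension $4kn(n+1)+m$ which is isospectral to a simply connected Riemannian product $Sp(n)^k\times P$.*

*Moreover, $SU(2n+1)$ carries an irreducible left invariant metric which is isospectral to the Riemannian product $Sp(n)\times\big(SO(2n+2)/SO(2)\big)$.*

Section 1 introduces the groups and their twisted products, and Section 2 proves the factorization. The isospectrality theorems are in Section 3. Irreducibility and topology are treated in Section 4, where all the results are collected in Theorem 4.4.

## 1. Two compact groups and their twisted products

Let $K$ be a compact connected Lie group with a bi-invariant metric, and let $E_\mu(K)$ be the eigenspace of its Laplacian for the eigenvalue $\mu$. Right translations act on this space. By the Peter–Weyl theorem, its character is the coefficient of $q^\mu$ in
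$$Z_K(\tau)=\sum_\lambda \dim V_\lambda\;\chi_\lambda(\tau)\;q^{|\lambda+\rho|^2-|\rho|^2},\qquad \tau\in K,\quad 0<q<1. \tag{1.1}$$
Here $\lambda$ runs over the highest weights and $\rho$ is half the sum of the positive roots. The constant term of $Z_K$ is 1. The series of a product of groups is the product of their series.

Throughout the paper,
$$G=U(2n+1),\qquad G'=Sp(n)\times SO(2n+2).$$
We give $G$ the metric $-\operatorname{Tr}XY$. We give each factor of $G'$ the metric $-\frac12\operatorname{Tr}XY$, the trace being taken in $\mathbf C^{2n}$ and $\mathbf C^{2n+2}$ respectively. The usual angle coordinates on the maximal tori are then orthonormal.

Let $T$ be the torus with angle coordinates $(\varphi_1,\dots,\varphi_n,\theta)$. We embed it into both groups by prescribing the angles
$$\begin{aligned}
&(\varphi_1,-\varphi_1,\dots,\varphi_n,-\varphi_n,\theta)&&\text{in }U(2n+1),\\
&(\varphi_1,\dots,\varphi_n)\ \text{ and }\ (\varphi_1,\dots,\varphi_n,\theta)&&\text{in }Sp(n)\text{ and }SO(2n+2).
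\end{aligned} \tag{1.2}$$
Both embeddings induce the same metric on $T$, namely
$$2\sum d\varphi_a^2+d\theta^2. \tag{1.3}$$
The circle $\varphi_1=\dots=\varphi_n=0$ is denoted by $C$. Inside $G'$ it lies in the factor $SO(2n+2)$.

### The Laplacian of a twisted product

Let $S\subset K$ be a torus which acts isometrically on a closed connected Riemannian manifold $N$. We allow $N$ to be a point. The action $(g,y)\mapsto(gs^{-1},sy)$ on the Riemannian product $K\times N$ is free and isometric. The quotient, with the submersion metric, is denoted by $K\times_SN$. We compute its spectrum by a variant of the equivariant argument of [St2].

The Gram matrix of the action fields at $(g,y)$ is the sum of two matrices. One is the constant matrix of the metric which $K$ induces on $S$. The other is the Gram matrix of the action on $N$ at $y$. Hence the volume of the orbit is a smooth, positive, $S$-invariant function $w(y)$, determined by these two data.

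If $\tilde f$ is the lift of a function $f$ on the quotient, then
$$\int |f|^2=\int_{K\times N}|\tilde f|^2\,w^{-1},\qquad \int|df|^2=\int_{K\times N}|d\tilde f|^2\,w^{-1}. \tag{1.4}$$
The Laplacian of $K\times_SN$ is therefore unitarily equivalent to $\Delta_K+L$, restricted to the $S$-invariant part of $L^2(K)\otimes L^2(N,w^{-1})$, where
$$Lh=-w\operatorname{div}(w^{-1}\operatorname{grad}h).$$
The operator $L$ is elliptic and self-adjoint, and it commutes with $S$. If $F_\nu$ are its eigenspaces, the multiplicity of an eigenvalue $\kappa$ on $K\times_SN$ is
$$\sum_{\mu+\nu=\kappa}\dim\big(E_\mu(K)\otimes F_\nu\big)^S. \tag{1.5}$$
This proves

**Proposition 1.1.** *The spectrum of $K\times_SN$ depends only on the Riemannian $S$-manifold $N$, the metric induced on $S$ by $K$, and the isomorphism classes of the $S$-modules $E_\mu(K)$.*

## 2. Switchings and the factorization of the heat trace

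### The three determinants

For $j\ge0$ put
$$f_j(\psi)=\sum_{x\in\mathbf Z}x^je^{ix\psi}q^{x^2},$$
with the convention $0^0=1$. The factor $q^{x^2}$ is invariant under the switching $x\mapsto-x$. Hence
$$f_j(-\psi)=(-1)^jf_j(\psi), \tag{2.1}$$
and
$$f_{2j}(\psi)=\sum_{x\ge0}\varepsilon(x)\,x^{2j}\cos(x\psi)\,q^{x^2},\qquad f_{2j-1}(\psi)=2i\sum_{x>0}x^{2j-1}\sin(x\psi)\,q^{x^2}, \tag{2.2}$$
where $\varepsilon(0)=1$ and $\varepsilon(x)=2$ for $x>0$.

For a nonzero power series $A$ in $q$, let $[A]$ denote $A$ divided by its lowest nonzero term. Then $[AB]=[A][B]$, and $[cA]=[A]$ for every constant $c\ne0$.

**Lemma 2.1.** *At a regular element of the maximal torus, with angles $\psi_b$,*
$$\begin{aligned}
Z_{U(2n+1)}&=\big[\det\big(f_j(\psi_b)\big)_{0\le j\le 2n,\ 1\le b\le 2n+1}\big],\\
Z_{Sp(n)}&=\big[\det\big(f_{2j-1}(\psi_b)\big)_{1\le j\le n,\ 1\le b\le n}\big],\\
Z_{SO(2n+2)}&=\big[\det\big(f_{2j}(\psi_b)\big)_{0\le j\le n,\ 1\le b\le n+1}\big].
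\end{aligned} \tag{2.3}$$

*Proof.* In the three cases $\rho$ is $(n,\dots,-n)$, $(n,\dots,1)$ and $(n,\dots,0)$. Thus $x=\lambda+\rho$ is always an integer vector. Weyl's dimension and character formulas [FH, Lecture 24] give the following table. The last two columns hold up to nonzero factors independent of $x$, and $j$ has the same range as in (2.3).

| Group | Range of $x$ | $\dim V_\lambda$ | $\chi_\lambda$ |
|---|---|---|---|
| $U(2n+1)$ | $x_1>\dots>x_{2n+1}$ | $\det(x_a^{j})$ | $\det(e^{ix_a\psi_b})$ |
| $Sp(n)$ | $x_1>\dots>x_n>0$ | $\det(x_a^{2j-1})$ | $\det(\sin x_a\psi_b)$ |
| $SO(2n+2)$ | $x_1>\dots>x_n>\lvert x_{n+1}\rvert$ | $\det(x_a^{2j})$ | $\det(\cos x_a\psi_b)+i^{n+1}\det(\sin x_a\psi_b)$ |

In the last case, changing the sign of $x_{n+1}$ preserves the dimension and $|x|$, and it changes the sign of the sine determinant. The sine determinants therefore drop out of (1.1). What remains is a sum over $x_1>\dots>x_{n+1}\ge0$ with the weight
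$$\varepsilon(x_{n+1})=2^{-n}\prod_a\varepsilon(x_a).$$

Now expand the determinants in (2.3) by the Cauchy–Binet formula, using (2.2) for the last two. All series converge absolutely. By the table, each determinant equals $q^{|\rho|^2}Z_K$ multiplied by a nonzero number independent of $q$. Since $Z_K$ has constant term 1, the lemma follows. ∎

### Separating the even and the odd rows

A generic element $\tau=(\varphi_1,\dots,\varphi_n,\theta)$ of $T$ is regular in all three groups. At such an element, the first matrix in (2.3) has one column for each of the angles $\pm\varphi_a$ and one for $\theta$.

Replace the two columns belonging to $\pm\varphi_a$ by their half-sum and half-difference. By (2.1), the half-sum has the entries $f_j(\varphi_a)$ in the even rows and zeros in the odd rows. For the half-difference the roles of the rows are reversed.

List the $n$ odd rows before the $n+1$ even rows. List the half-differences first, the half-sums next, and the $\theta$-column last. The matrix becomes
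$$\begin{pmatrix}
\big(f_{2j-1}(\varphi_a)\big)&0&\big(f_{2j-1}(\theta)\big)\\
0&\big(f_{2j}(\varphi_a)\big)&\big(f_{2j}(\theta)\big)
\end{pmatrix}. \tag{2.4}$$
These operations multiply the determinant by a nonzero constant.

The matrix (2.4) is block triangular, with diagonal blocks of sizes $n$ and $n+1$. These blocks are the matrices of Lemma 2.1 for $Sp(n)$ and $SO(2n+2)$, taken at the angles (1.2). Applying $[\,\cdot\,]$ gives $Z_G(\tau)=Z_{G'}(\tau)$.

The coefficients of these series are continuous in $\tau$, so the identity holds on all of $T$. Since a representation is determined by its character, we have proved

**Theorem 2.2.** *For every $\mu$, the eigenspaces $E_\mu(G)$ and $E_\mu(G')$ are isomorphic $T$-modules.*

## 3. Isospectrality theorems on the twisted products

The eigenspaces of $G^k$ are sums of tensor products of eigenspaces of $G$, and likewise for $G'^k$. By Theorem 2.2 they are isomorphic as $T^k$-modules. By (1.3), the two groups induce the same metric on $T^k$. Proposition 1.1 now gives

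**Theorem 3.1.** *Let $S$ be a subtorus of $T^k$ acting isometrically on a closed connected Riemannian manifold $N$. Then $G^k\times_SN$ and $G'^k\times_SN$ are isospectral.*

We take $S=C^k$ and consider two cases.

**(a)** Here $k=1$ and $N$ is a point.

**(b)** Here $k\ge1$ and $N$ is the unit sphere $S^m$ with $m\ge2$. The element $(\theta_1,\dots,\theta_k)$ rotates the first coordinate plane of $\mathbf R^{m+1}$ through the angle $\theta_1+\dots+\theta_k$.

In either case put
$$M=G^k\times_{C^k}N,\qquad M'=G'^k\times_{C^k}N. \tag{3.1}$$
Their common dimension is $4kn(n+1)+\dim N$. The torus $C^k$ acts trivially on the symplectic factors, so these split off isometrically from $M'$.

In case (a), the group $SU(2n+1)$ acts simply transitively on $M=G/C$ by isometries. Thus $M$ is this group with a left invariant metric. We have obtained

**Main Theorem 3.2.** *The manifold $M$ is isospectral to the Riemannian product*
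$$M'=Sp(n)^k\times\big(SO(2n+2)^k\times_{C^k}N\big).$$
*In case (a), a left invariant metric on $SU(2n+1)$ is isospectral to $Sp(n)\times\big(SO(2n+2)/SO(2)\big)$.*

**Remark 3.3.** For $n=1$, case (a) can be checked directly at the bottom of the spectrum. The unit sphere $Sp(1)$ has the eigenvalues $0,3,8,\dots$ with multiplicities $1,4,9,\dots$. The space $SO(4)/SO(2)$ has the eigenvalues $0,3,4$ with multiplicities $1,8,6$, and the next one is 8.

The spectrum of their product thus begins with $0,3,4,6,7$, with multiplicities $1,12,6,32,24$. On $U(3)/C$ the same eigenvalues and multiplicities come from the shifted weights
$$(1,0,-1),\quad(2,0,-1),\quad(2,1,-1),\quad(2,0,-2),\quad(2,1,-2)$$
and their duals.

## 4. Irreducibility and non-homotopy theorems

### The first two homotopy groups

Suppose that $N$ is simply connected. Since $\pi_2(K)=0$, the principal bundle $K\times N\to K\times_SN$ gives the exact sequence
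$$0\to\pi_2(N)\to\pi_2(K\times_SN)\to\pi_1(S)\to\pi_1(K)\to\pi_1(K\times_SN)\to0. \tag{4.1}$$
The circle $C$ generates both $\pi_1(G)=\mathbf Z$ and $\pi_1(G')=\mathbf Z_2$. For $S=C^k$, the map $\pi_1(S)\to\pi_1(K)$ is therefore bijective when $K=G^k$. When $K=G'^k$, it is surjective with a kernel of rank $k$. The Hurewicz theorem gives

**Lemma 4.1.** *The manifolds $M$ and $M'$ are simply connected, and $b_2(M')=b_2(M)+k$.*

### The irreducibility of $M$

In $\mathfrak u(2n+1)$ consider
$$E=\operatorname{diag}(0,\dots,0,i),\qquad \mathfrak m=\left\{\begin{pmatrix}0&z\\-z^*&0\end{pmatrix}:z\in\mathbf C^{2n}\right\}.$$
The unit vector $E$ generates $C$. It is orthogonal to $\mathfrak m$ and does not commute with $\mathfrak m$.

The space $\mathfrak m$ generates the Lie algebra $\mathfrak{su}(2n+1)$, so a matrix commuting with it is scalar. A scalar matrix orthogonal to $E$ is zero. Hence
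$$X\in\mathfrak u(2n+1),\quad[X,\mathfrak m]=0,\quad\langle X,E\rangle=0\quad\Longrightarrow\quad X=0. \tag{4.2}$$

In case (b), choose a point $y\in N$ at which the value $\xi$ of the rotation field is nonzero. In case (a), let $y$ be the only point and put $\xi=0$. Let $p\in M$ be the class of $(e,y)$. We identify $T_pM$ with the horizontal space
$$H=\big\{v=(v_1,\dots,v_k,v_N):\ \langle v_j,E\rangle=\langle v_N,\xi\rangle\ \text{ for all }j\big\}, \tag{4.3}$$
where $v_j\in\mathfrak u(2n+1)$ and $v_N\in T_yN$. By O'Neill's formula [ON], a Riemannian submersion does not decrease the curvature of horizontal planes. Thus, for $v,w\in H$,
$$\langle R(v,w)w,v\rangle\ \ge\ \tfrac14\sum_j\big|[v_j,w_j]\big|^2+|v_N\wedge w_N|^2. \tag{4.4}$$

**Main Theorem 4.2.** *The manifold $M$ is irreducible.*

*Proof.* Since $M$ is compact and simply connected, de Rham's theorem [KN, Ch. IV, §6] presents it as a product of irreducible non-flat factors. The factors are unique up to order, so a connected group of isometries preserves each of the corresponding distributions.

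Divide the factors into two groups, and let $H=D_1\oplus D_2$ be the resulting orthogonal splitting. We must show that one summand is zero. Mixed planes in a product are flat, so (4.4) gives
$$[v_j,w_j]=0\ \text{ for all }j,\qquad v_N\wedge w_N=0\qquad(v\in D_2,\ w\in D_1). \tag{4.5}$$

Let $\mathfrak m_j\subset H$ be the copy of $\mathfrak m$ in the $j$-th place. We first show that *each $\mathfrak m_j$ lies in $D_1$ or in $D_2$*.

Embed $U(2n)$ in $G$ as the upper left block. It commutes with $C$, so conjugation by $U(2n)^k$ descends to an isometric action on $M$ fixing $p$. This action preserves $D_1$ and $D_2$. The space $\mathfrak m_j$ is irreducible under it. It is also the orthogonal complement in $H$ of the vectors fixed by the center of the $j$-th copy of $U(2n)$. It is therefore a whole isotypic component, and the claim follows.

Next we show that, after numbering the summands suitably,
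$$\mathfrak m_j\subset D_1\ \text{ for all }j,\qquad v_N=0\ \text{ for all }v\in D_2. \tag{4.6}$$
In case (a) it suffices to let $D_1$ be the summand containing $\mathfrak m_1$.

In case (b), the map $v\mapsto v_N$ sends $H$ onto $T_yN$. If the images of $D_1$ and $D_2$ were both nonzero, then by (4.5) they would be the same line. This is impossible because $m\ge2$. We may thus assume that $v_N=0$ on $D_2$.

By (4.3), every $v\in D_2$ then has $\langle v_j,E\rangle=0$ for all $j$. The horizontal vector
$$w=\big(|\xi|^2E,\dots,|\xi|^2E,\ \xi\big)$$
is therefore orthogonal to $D_2$, and so it lies in $D_1$. None of its components $w_j$ commutes with $\mathfrak m$. By (4.5), no $\mathfrak m_j$ lies in $D_2$. This proves (4.6).

Finally, let $v\in D_2$. By (4.5) and (4.6), each $v_j$ commutes with $\mathfrak m$. By (4.3) and (4.6), it is orthogonal to $E$. Now (4.2) gives $v_j=0$. Since also $v_N=0$, we conclude that $D_2=0$. ∎

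### The examples of dimensions 8 and 7

For $n=1$, case (a) gives $M=SU(3)$. The space $SO(4)/SO(2)$ is the unit tangent bundle of $S^3$, so $M'$ is diffeomorphic to $S^3\times S^3\times S^2$.

In this pair the difference is topological as well. Suppose that $SU(3)$ were homotopy equivalent to a product of two closed manifolds of positive dimension. Both would be simply connected. Over every field, $SU(3)$ has one-dimensional homology in degrees $0,3,5,8$ and none elsewhere. By the Künneth formula, the two factors would be homotopy spheres of dimensions 3 and 5. This contradicts $\pi_4(SU(3))=0$, since $\pi_4(S^3)=\mathbf Z_2$.

One more dimension can be removed by applying Theorem 3.1 with $n=k=1$, $S=T$ and $N$ a point. The torus $T$ contains $C$, so (4.1) shows that both quotients are simply connected. Their second homotopy groups are the kernels of the surjections $\mathbf Z^2\to\mathbf Z$ and $\mathbf Z^2\to\mathbf Z_2$. We have obtained

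**Proposition 4.3.** *The 7-dimensional homogeneous spaces*
$$U(3)/T=SU(3)/\{\operatorname{diag}(z,\bar z,1)\}\qquad\text{and}\qquad\big(Sp(1)\times SO(4)\big)/T$$
*are simply connected and isospectral. Their second Betti numbers are 1 and 2.*

We can now combine the results of the last two sections.

**Theorem 4.4.**

**(A)** *For $d=8$ and for every $d\ge10$ there are isospectral, closed, simply connected Riemannian $d$-manifolds such that one is irreducible and the other is a Riemannian product. Both have nonnegative sectional curvature.*

**(B)** *For every $k$ there is a closed, simply connected, irreducible manifold which is isospectral to a simply connected manifold with more than $k$ de Rham factors.*

**(C)** *The group $SU(3)$, which is not homotopy equivalent to any product of closed manifolds of positive dimension, has a left invariant metric isospectral to a Riemannian product.*

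**(D)** *For every $d\ge7$ there are isospectral, closed, simply connected, homogeneous $d$-manifolds with different second Betti numbers.*

*Proof.* Take $n=1$ in Main Theorems 3.2 and 4.2 and in Lemma 4.1. For $k=1$, case (a) has dimension 8 and case (b) has dimension $8+m$. The curvature statement follows from O'Neill's formula. This proves (A).

Case (b) with general $k$ proves (B), and (C) was shown above.

For (D), use Proposition 4.3 when $d=7$ and case (a) when $d=8$. When $d\ge9$, multiply both spaces of Proposition 4.3 by the same round sphere $S^{d-7}$. ∎

The construction gives no simply connected pair as in (A) in dimension 9 or below dimension 8, and we leave these dimensions open. By Lemma 4.1, the spectrum on 2-forms distinguishes $M$ from $M'$. The examples therefore do not decide whether the spectra on forms of all degrees detect a product.
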